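# Mean classes and vector valued distributions without the $(\Delta)$ condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a class of Banach space valued distributions on the line or an open half-line, $\widetilde{\mathcal M}^n\mathcal A$ its mean classes, and $\mathcal D'_{\mathcal A}$ the class of distributions whose regularizations lie in $\mathcal A$. Basit and Günzler proved $\mathcal D'_{\mathcal A}=\bigcup_n\widetilde{\mathcal M}^n\mathcal A$ on the line for uniformly closed classes of bounded distributions, assuming among other things a difference condition $(\Delta_1)$. We show that for such classes, if closed under addition, the identity holds exactly when $\mathcal A$ is stable under regularization. The same is true for positive-invariant countable unions of Banach spaces. For positive-invariant countable unions of Fréchet spaces we obtain a necessary and sufficient condition, an interpolation inequality between derivatives. We also show that without a difference condition the formula $\widetilde{\mathcal M}^n\mathcal A=\mathcal A+\mathcal A^{(n)}$ loses one derivative at most, and that this loss occurs.

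**Contents.** §0. Introduction. §1. Notation, Definitions and Preliminaries. §2. Division by means. §3. Mean classes and $\mathcal A$-distributions. §4. Weighted classes. §5. Mean classes and derivatives. §6. Open questions. References.

## §0. Introduction

The aim of this paper is to determine when the mean classes of a class $\mathcal A$ exhaust the distributions attached to $\mathcal A$.

Two enlargements of Bohr's class $AP$ of almost periodic functions lie behind this question. Stepanoff admitted locally integrable functions $f$; their means $M_hf=\frac1h\int_0^hf(\cdot+s)\,ds$ belong to $AP$. Schwartz [9] admitted distributions $T$ with $T*\varphi\in AP$ for all test functions $\varphi$, and represented them as finite sums of derivatives of elements of $AP$.

Basit and Günzler [1] carried out both constructions for an arbitrary class $\mathcal A$. Taking means $n$ times gives $\widetilde{\mathcal M}^n\mathcal A$, and regularizing gives $\mathcal D'_{\mathcal A}$. Their Corollary 2.15 states that

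$$\mathcal D'_{\mathcal A}=\bigcup_{n=0}^\infty\widetilde{\mathcal M}^n\mathcal A \tag{0.1}$$

on $\mathbb R$, provided $\mathcal A$ is a real-linear, positive-invariant, $C^\infty$-uniformly closed class of bounded distributions, is stable under regularization and under means, and satisfies $(\Delta_1)$.

Günzler later showed that $(\Delta_1)$ does not follow from the other assumptions: it fails for the bounded continuous Maak ergodic functions [5, Example 4.8]. For locally integrable functions he recorded the inclusion "$\subset$" of (0.1) without $(\Delta_1)$, but equality only with it [5, Proposition 3.7]. Schwartz's representation has been extended to translation-invariant Banach spaces by Dimovski, Pilipović and Vindas [3]. Debrouwere and Vindas [2] studied the topology of $\mathcal D'_{\mathcal A}$ for weighted Fréchet spaces $\mathcal A$. These two papers are not concerned with mean classes.

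The term $n=0$ shows that (0.1) requires

$$\mathcal A*\mathcal D_*\subset\mathcal A, \tag{0.2}$$

where $\mathcal D_*$ is the space of test functions appropriate to the interval (§1). Our main result, Theorem 3.1, is the following.

*A positive-invariant increasing union of Fréchet spaces of distributions, on the line or on a half-line, satisfies* (0.1) *if and only if it satisfies* (0.2) *and the inequality $(LK)$ of Definition 1.3.*

No boundedness, uniform closedness or difference condition is assumed. The results on half-lines answer Question 1 of [1, §11] as far as (0.1) is concerned.

We use two ideas from elsewhere. Writing a test function as a sum of two means with a badly approximable ratio of steps is due to Meisters [6], and the use of more steps to lose less smoothness goes back to Meisters and Schmidt [7]. Lemma 2.1 is a version of their arguments which preserves one-sided supports. The form of $(LK)$ is modelled on Vogt's description [10] of the pairs of Fréchet spaces between which every continuous linear map is bounded.

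The sections are arranged as follows.

In §1 we fix the notation and recall two standard tools.

In §2 we show that for every class closed under addition the inclusion "$\supset$" in (0.1) is equivalent to (0.2).

In §3 we prove the main theorem. We deduce that (0.2) alone suffices for positive-invariant unions of Banach spaces, and for uniformly closed classes of bounded distributions closed under addition. Thus $(\Delta_1)$, invariance and stability under means can all be deleted from [1, Corollary 2.15].

In §4 we make $(LK)$ explicit for weighted spaces. It holds for some non-normable spaces and fails for others.

In §5 we treat the formula $\widetilde{\mathcal M}^n\mathcal A=\mathcal A+\mathcal A^{(n)}$ of [1, Corollary 5.3]. Here the difference condition turns out to be necessary, and we find what remains true without it.

## §1. Notation, Definitions and Preliminaries

Throughout, $\mathbb J$ is $\mathbb R$ or $(\alpha,\infty)$, and $X\ne\{0\}$ is a real or complex Banach space. The space $\mathcal D'=\mathcal D'(\mathbb J,X)$ carries the topology of pointwise convergence on test functions. Locally integrable functions are identified with distributions. A *class* is a non-empty subset of $\mathcal D'$. We write $T_a=T(\cdot+a)$, $\Delta_aT=T_a-T$ and $\mathcal A^{(n)}=\{T^{(n)}:T\in\mathcal A\}$. The bounded continuous functions $\mathbb J\to X$ form the Banach space $C_b$.

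For a compact interval $I$, let $\mathcal D_I$, $C^n_I$ and $H^\sigma_I$ be the scalar elements of $C^\infty(\mathbb R)$, $C^n(\mathbb R)$ and the Sobolev space $H^\sigma(\mathbb R)$ with support in $I$. Put $\|\varphi\|_n=\max_{r\le n}\sup|\varphi^{(r)}|$. The space $\mathcal D_I=\bigcap_\sigma H^\sigma_I$ is dense in $C^n_I$. We fix $K=[-3,0]$.

A compact subset of $\mathbb R$ is *admissible* if $\mathbb J=\mathbb R$ or if it lies in $(-\infty,0]$. A scalar distribution $u$ is admissible if its support is compact and admissible. In that case

$$(T*u)(\psi)=T(\check u*\psi),\qquad \check u(t)=u(-t),$$

defines $T*u\in\mathcal D'$, and the usual rules for convolution hold. The map $T\mapsto T*u$ is continuous, and so is $u\mapsto T*u$ on $H^0_I$ for admissible $I$.

Let $\mathcal D_*$ be the space of admissible test functions on $\mathbb R$. If $\varphi\in\mathcal D_*$, then $T*\varphi\in C^\infty(\mathbb J,X)$.

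**Definition 1.1** (see [1, Definitions 1.2, 1.3]). For $h>0$ let $s_h=h^{-1}\chi_{(-h,0)}$ and $M_hT=T*s_h$. For a class $\mathcal A$ put

$$\widetilde{\mathcal M}\mathcal A=\{T:M_hT\in\mathcal A\text{ for all }h>0\},\qquad \mathcal D'_{\mathcal A}=\{T:T*\mathcal D_*\subset\mathcal A\}.$$

The iterates of $\widetilde{\mathcal M}$ are denoted by $\widetilde{\mathcal M}^n$, with $\widetilde{\mathcal M}^0\mathcal A=\mathcal A$.

For $\mathbf h=(h_1,\dots,h_n)$ write $s_{\mathbf h}=s_{h_1}*\dots*s_{h_n}$ and $M_{\mathbf h}T=T*s_{\mathbf h}$, with $s_{\mathbf h}=\delta$ if $n=0$. Then

$$h_1\cdots h_n\,M_{\mathbf h}(T^{(n)})=\Delta_{h_1}\cdots\Delta_{h_n}T, \tag{1.1}$$

$$\mathcal D'_{\mathcal A}*u\subset\mathcal D'_{\mathcal A}\quad\text{for every admissible }u. \tag{1.2}$$

Condition (0.2) means $\mathcal A\subset\mathcal D'_{\mathcal A}$. Intersecting (0.1) with $L^1_{loc}$ gives the version for functions, [1, (2.19)].

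**Definition 1.2.** A class $\mathcal A$ is *positive-invariant* if $T_a\in\mathcal A$ for $T\in\mathcal A$ and $a\ge0$. It is *$C^\infty$-uniformly closed* if it contains the uniform limits of sequences from $\mathcal A\cap C^\infty(\mathbb J,X)$. It satisfies $(\Delta')$ if, for $S\in\mathcal D'$,

$$\Delta_aS\in\mathcal A\ \text{ for all }a>0\quad\Longrightarrow\quad S-M_hS\in\mathcal A\ \text{ for all }h>0.$$

Condition $(\Delta)$ is the same for $S\in L^1_{loc}$, and $(\Delta_1)$ is $(\Delta)$ with $h=1$ only.

**Definition 1.3.** An *(LF)-class* is the union $\mathcal A$ of Fréchet spaces $F_1\subset F_2\subset\cdots$, each continuously embedded in $\mathcal D'$. It is an *(LB)-class* if the $F_i$ are Banach spaces. Let $p_{i,1}\le p_{i,2}\le\cdots$ be seminorms defining the topology of $F_i$, and put

$$F_i^\infty=\{f\in C^\infty(\mathbb J,X):f^{(r)}\in F_i\text{ for all }r\ge0\}.$$

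We say that $\mathcal A$ satisfies $(LK)$ if for every $i$ and every sequence $(k_l)$ in $\mathbb N_0$ there are $j\ge i$ and $n\in\mathbb N_0$ with the following property. For each $m$ there are $L$, $C$ and $N\ge\max\{n,k_1,\dots,k_L\}$ such that

$$p_{j,m}\big(f^{(N-n)}\big)\le C\max_{l\le L}\ \max_{0\le r\le N-k_l}p_{i,l}\big(f^{(r)}\big),\qquad f\in F_i^\infty. \tag{1.3}$$

This is an inequality of Landau–Kolmogorov type. Its point is that the loss $n$ does not depend on $m$. The inclusions $F_i\subset F_{i+1}$ are continuous by the closed graph theorem.

The next lemma is Schwartz's parametrix (see [1, Lemma 2.8]), reflected to make it admissible.

**Lemma 1.4.** *For $n\ge1$ there are a bounded function $u_n$ supported in $K$ and $\zeta_n\in\mathcal D_K$ such that*

$$T=(T*u_n)^{(n)}+T*\zeta_n,\qquad T\in\mathcal D'. \tag{1.4}$$

*Moreover $u_n\in H^\sigma_K$ for $\sigma<n-\frac12$, and $u_n\in C_K^{n-2}$ if $n\ge2$.*

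*Proof.* Take a test function $\theta$ supported in $[-1,1]$ and equal to $1$ near $0$. Put $u_n(t)=-\theta(t)t^{n-1}/(n-1)!$ for $t<0$, and $u_n(t)=0$ otherwise. Then $\zeta_n=\delta-u_n^{(n)}\in\mathcal D_K$, and $\hat u_n(\xi)=O(|\xi|^{-n})$. ∎

We also need a form of Grothendieck's factorization theorem [4].

**Lemma 1.5.** (a) *Let $Z$ be a Fréchet space. For $\nu\in\mathbb N$ let $\Lambda_\nu$ be a continuous linear map from $Z$ into a finite power of $\mathcal D'$, and let $G_\nu$ be a Fréchet space continuously embedded in that power. If $\Lambda_\nu^{-1}(G_\nu)$ is of second category in $Z$, then $\Lambda_\nu$ maps $Z$ continuously into $G_\nu$. This happens for some $\nu$ if the sets $\Lambda_\nu^{-1}(G_\nu)$ cover $Z$.*

(b) *Let $\mathcal A$ be an (LF)-class with* (0.2), *and let $I$ be an admissible interval. For each $i$ there is $i'$ such that convolution is a continuous bilinear map $F_i\times\mathcal D_I\to F_{i'}$.*

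*Proof.* (a) The set $\{(z,g)\in Z\times G_\nu:\Lambda_\nu z=g\}$ is closed, hence a Fréchet space. Its projection to $Z$ is injective with range $\Lambda_\nu^{-1}(G_\nu)$. Apply the open mapping theorem [8, Theorem 2.11] and Baire's theorem.

(b) By (a), for each $f\in F_i$ the space $f*\mathcal D_I$ lies in some $F_j$. So for some $i'$ the set $V=\{f\in F_i:f*\mathcal D_I\subset F_{i'}\}$ is of second category. For fixed $\varphi\in\mathcal D_I$, the set $\{f\in F_i:f*\varphi\in F_{i'}\}$ contains $V$ and therefore equals $F_i$, by (a). The bilinear map is separately continuous by (a), hence continuous [8, Theorem 2.17]. ∎

## §2. Division by means

In this section no topological assumption is made on $\mathcal A$.

**Lemma 2.1** (compare [6], [7]). *For each $\varepsilon>0$ there is a finite set $B\subset(0,1]$ with the following property. For every compact interval $I\supset K$ there are linear operators $R_h$, $h\in B$, on the scalar distributions supported in $I$, such that*

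$$u=\sum_{h\in B}s_h*R_hu,\qquad R_hH^\sigma_I\subset H_I^{\sigma-1-\varepsilon}\quad(\sigma\in\mathbb R).$$

*For $\varepsilon=1$ one can take $B=\{1,\sqrt2-1\}$.*

*Proof.* There are distinct $\beta_1,\dots,\beta_d\in(0,1)$ and $c>0$ with

$$\max_j\operatorname{dist}(k\beta_j,\mathbb Z)\ge c|k|^{-\varepsilon},\qquad 0\ne k\in\mathbb Z. \tag{2.1}$$

Indeed, let $d>1/\varepsilon$. The points of $(0,1)^d$ at which the left side is less than $|k|^{-\varepsilon}$ form a set of measure at most $(2|k|^{-\varepsilon})^d$. By the Borel–Cantelli lemma, almost every point satisfies (2.1) with some $c$. For $\varepsilon=1$ take $d=1$ and the quadratic irrational $\beta_1=\sqrt2-1$.

Put $B=\{1,\beta_1,\dots,\beta_d\}$. For $k\neq0$ choose $j(k)=j(-k)$ attaining the maximum in (2.1), and let $j(0)=1$. Since $\hat s_\beta(0)=1$ and $|\hat s_\beta(2\pi k)|=|\sin\pi k\beta|/(\pi\beta|k|)$ for $k\ne0$,

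$$|\hat s_{\beta_{j(k)}}(2\pi k)|\ge c'(1+|k|)^{-1-\varepsilon}.$$

Let $u\in H^\sigma_I$. Its periodization $\Pi u=\sum_{k\in\mathbb Z}u(\cdot+k)$ belongs to $H^\sigma(\mathbb R/\mathbb Z)$ and has Fourier coefficients $\hat u(2\pi k)$. Hence

$$U_j=\sum_{k:\,j(k)=j}\frac{\hat u(2\pi k)}{\hat s_{\beta_j}(2\pi k)}\,e^{2\pi ikt}\in H^{\sigma-1-\varepsilon}(\mathbb R/\mathbb Z),\qquad \Pi u=\sum_js_{\beta_j}*U_j .$$

The $U_j$ are real if $u$ is real. Fix a real $\chi\in\mathcal D_{[-2,0]}$ with $\Pi\chi=1$, and put $R_{\beta_j}u=\chi U_j$. Convolution with $s_\beta$ gains one derivative, so

$$v=u-\sum_js_{\beta_j}*(\chi U_j)\in H^{\sigma-\varepsilon}_I,\qquad \Pi v=0.$$

Put $R_1u=-\sum_{k\ge0}v'(\cdot+k)$, a locally finite sum. If $I=[a,b]$, it vanishes on $(b,\infty)$. On $(-\infty,a+1)$ it equals $-\Pi v'=0$. Thus $R_1u\in H_I^{\sigma-1-\varepsilon}$.

Finally $(s_1*R_1u)'=\Delta_1R_1u=v'$. Since the supports are compact, $s_1*R_1u=v$. ∎

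In particular $R_h\mathcal D_I\subset\mathcal D_I$. Iteration gives

$$u=\sum_{\mathbf h\in B^n}s_{\mathbf h}*R_{\mathbf h}u,\qquad R_{\mathbf h}H^\sigma_I\subset H_I^{\sigma-n(1+\varepsilon)}. \tag{2.2}$$

**Theorem 2.2.** *Let $\mathcal A$ be closed under addition. If $M_1T$ and $M_{\sqrt2-1}T$ belong to $\mathcal D'_{\mathcal A}$, then so does $T$. Consequently*

$$\widetilde{\mathcal M}\mathcal D'_{\mathcal A}=\mathcal D'_{\mathcal A},$$

*and $\bigcup_n\widetilde{\mathcal M}^n\mathcal A\subset\mathcal D'_{\mathcal A}$ holds if and only if* (0.2) *holds.*

*Proof.* For $\varphi\in\mathcal D_*$ choose an admissible $I\supset K$ containing its support. Lemma 2.1 with $\varepsilon=1$ gives

$$T*\varphi=\sum_{h\in B}(M_hT)*R_h\varphi\in\mathcal A .$$

Together with (1.2) this proves the first two assertions. If $\mathcal A\subset\mathcal D'_{\mathcal A}$, then $\widetilde{\mathcal M}^n\mathcal A\subset\widetilde{\mathcal M}^n\mathcal D'_{\mathcal A}=\mathcal D'_{\mathcal A}$. The converse is the case $n=0$. ∎

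This removes $(\Delta_1)$ from [1, Proposition 2.4(b)].

## §3. Mean classes and $\mathcal A$-distributions

**Theorem 3.1.** *For a positive-invariant (LF)-class $\mathcal A\subset\mathcal D'(\mathbb J,X)$ the following statements are equivalent:*

(a) $\mathcal D'_{\mathcal A}=\bigcup_{n=0}^\infty\widetilde{\mathcal M}^n\mathcal A$;

(b) $\mathcal A*\mathcal D_*\subset\mathcal A$, *and for each $T\in\mathcal D'_{\mathcal A}$ there is $n$ with $T*C^n_K\subset\mathcal A$;*

(c) $\mathcal A*\mathcal D_*\subset\mathcal A$, *and $\mathcal A$ satisfies $(LK)$.*

*If they hold, then also*

$$\mathcal D'_{\mathcal A}=\bigcup_{n=0}^\infty\big(\mathcal A+\mathcal A^{(n)}\big). \tag{3.1}$$

*Proof.* **(b)⇒(a).** The inclusion "$\supset$" is Theorem 2.2. Let $T\in\mathcal D'_{\mathcal A}$ and take $n$ as in (b).

By a partition of unity, a $C^n$ function $w$ with compact support in $(-\infty,0]$ is a finite sum of functions $v(\cdot+a)$ with $v\in C^n_K$ and $a\ge0$. Since $T*v(\cdot+a)=(T*v)_a$, positive invariance gives $T*w\in\mathcal A$. This applies to $w=s_{\mathbf h}$ for every $\mathbf h\in(0,\infty)^{n+2}$. Hence $T\in\widetilde{\mathcal M}^{n+2}\mathcal A$.

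Moreover, (1.4) with index $n+2$ gives $T\in\mathcal A+\mathcal A^{(n+2)}$. With (0.2) and (1.2) this proves (3.1).

**(a)⇒(b).** Condition (0.2) is clear. Let $T\in\mathcal D'_{\mathcal A}$, and take $B$ from Lemma 2.1 with $\varepsilon=1$.

For $u\in H^0_K$ we have $T*u\in\mathcal D'_{\mathcal A}$. So by (a) there are $n$ and $j$, depending on $u$, such that

$$T*u*s_{\mathbf h}\in F_j\quad\text{for all }\mathbf h\in B^n.$$

By Lemma 1.5(a), one pair $(n,j)$ serves for all $u\in H^0_K$. If $w\in C_K^{2n}\subset H_K^{2n}$, then $R_{\mathbf h}w\in H^0_K$ by (2.2), and

$$T*w=\sum_{\mathbf h\in B^n}T*R_{\mathbf h}w*s_{\mathbf h}\in F_j .$$

**(c)⇒(b).** Let $T\in\mathcal D'_{\mathcal A}$. By Lemma 1.5(a) there are $i$, $(k_l)$ and $(C_l)$ with $T*\mathcal D_K\subset F_i$ and

$$p_{i,l}(T*\varphi)\le C_l\|\varphi\|_{k_l},\qquad\varphi\in\mathcal D_K.$$

Take $j$ and $n$ from $(LK)$. Fix $m$, take the corresponding $L$ and $N$, and put $d=N-n$. For $\varphi\in\mathcal D_K$ we have $T*\varphi\in F_i^\infty$, and (1.3) yields

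$$p_{j,m}\big(T*\varphi^{(d)}\big)\le C'\|\varphi\|_N. \tag{3.2}$$

Choose $\eta_0,\dots,\eta_{d-1}\in\mathcal D_K$ with $\int t^a\eta_b(t)\,dt=\delta_{ab}$ for $0\le a,b<d$. For $\psi\in\mathcal D_K$, the function

$$\psi-\sum_{a<d}\Big(\int t^a\psi(t)\,dt\Big)\eta_a$$

has vanishing moments of order less than $d$. It therefore equals $\varphi^{(d)}$ for some $\varphi\in\mathcal D_K$ with $\|\varphi\|_N\le C''\|\psi\|_n$. Since the $T*\eta_a$ are fixed elements of $F_j$, (3.2) gives

$$p_{j,m}(T*\psi)\le C_m'\|\psi\|_n,\qquad\psi\in\mathcal D_K.$$

Here $n$ is independent of $m$. So $\psi\mapsto T*\psi$ extends continuously to a map $C^n_K\to F_j$. The extension is still convolution with $T$, because $F_j$ is continuously embedded in $\mathcal D'$.

**(b)⇒(c).** Suppose $(LK)$ fails for some $i$ and $(k_l)$. Then for each pair $(j,n)$ with $j\ge i$ there is $m=m(j,n)$ for which (1.3) fails, whatever the choice of $L,C,N$.

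Let $(j_\nu,n_\nu)$ run through all these pairs, each infinitely often. Put $N_\nu=\max\{\nu,n_\nu,k_1,\dots,k_\nu\}$. Taking $L=C=\nu$ and $N=N_\nu$, and normalizing, we find $f_\nu\in F_i^\infty$ with

$$p_{i,l}\big(f_\nu^{(N_\nu-k)}\big)\le1\qquad(l\le\nu,\ \ k_l\le k\le N_\nu), \tag{3.3}$$

$$p_{j_\nu,\,m(j_\nu,n_\nu)}\big(f_\nu^{(N_\nu-n_\nu)}\big)\ge\nu. \tag{3.4}$$

We first claim that for each $\varphi\in\mathcal D_*$ and $n\ge0$,

$$\big(f_\nu^{(N_\nu-n)}*\varphi\big)_{\nu\ge n}\ \text{ is bounded in some }F_{i'}. \tag{3.5}$$

Choose an admissible $I$ with $\varphi\in\mathcal D_I$, and take $i'$ from Lemma 1.5(b). For a continuous seminorm $q$ on $F_{i'}$ there is $l$ such that

$$q(f*\psi)\le C(\psi)\,p_{i,l}(f),\qquad f\in F_i,\ \psi\in\mathcal D_I.$$

Put $k=\max\{n,k_l\}$. For large $\nu$,

$$f_\nu^{(N_\nu-n)}*\varphi=f_\nu^{(N_\nu-k)}*\varphi^{(k-n)},$$

and (3.3) bounds $q$ of this by $C(\varphi^{(k-n)})$. This proves (3.5).

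Put $S_\nu=f_\nu^{(N_\nu)}$. For a compact interval $Q\subset\mathbb J$, the evaluation map $F_i\times\mathcal D_Q\to X$ is separately continuous, hence continuous. Moving derivatives onto the test function as above shows that $\sup_\nu\|S_\nu(\psi)\|<\infty$ for every $\psi\in\mathcal D_Q$. By the Banach–Steinhaus theorem,

$$\Lambda c=\sum_\nu c_\nu S_\nu$$

defines a continuous linear map $\Lambda:\ell^1\to\mathcal D'$. By (3.5) with $n=0$ and the completeness of $F_{i'}$, its range lies in $\mathcal D'_{\mathcal A}$.

By (b), for each $c\in\ell^1$ there are $n$ and $j$ with $(\Lambda c)*u_n\in F_j$. Lemma 1.5(a) gives one pair $(j,n)$ for which $c\mapsto(\Lambda c)*u_n$ is continuous from $\ell^1$ to $F_j$. Thus $(S_\nu*u_n)_\nu$ is bounded in $F_j$. By (1.4),

$$f_\nu^{(N_\nu-n)}=S_\nu*u_n+f_\nu^{(N_\nu-n)}*\zeta_n,\qquad\nu\ge n.$$

By (3.5) this sequence is bounded in some $F_{j'}$ with $j'\ge i$. That contradicts (3.4) along the indices $\nu$ with $(j_\nu,n_\nu)=(j',n)$. ∎

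**Corollary 3.2.** *Assume one of the following:*

(i) *$\mathcal A$ is a positive-invariant (LB)-class;*

(ii) *$\mathcal A\subset\mathcal D'_{L^\infty}$ is closed under addition and $C^\infty$-uniformly closed.*

*Then* (0.1) *holds if and only if $\mathcal A*\mathcal D_*\subset\mathcal A$. In that case* (3.1) *holds too.*

*Proof.* Necessity is clear, so assume (0.2).

(i) Let every $p_{i,l}$ be the norm of $F_i$. Then (1.3) holds with $j=i$, $L=C=1$ and $n=N=k_1$.

(ii) Let $\mathcal A_0$ be the set of finite sums of functions $f*\varphi$ with $f\in\mathcal A$ and $\varphi\in\mathcal D_*$. It is a positive-invariant linear subspace of $\mathcal A\cap C^\infty\cap C_b$. Its uniform closure $E$ is a positive-invariant Banach space with

$$E\subset\mathcal A\subset\mathcal D'_E.$$

In particular $E$ satisfies (0.2). Put $\mathcal B=\mathcal D'_E$. By (i),

$$\mathcal B=\bigcup_n\widetilde{\mathcal M}^nE=\bigcup_n\big(E+E^{(n)}\big)=\bigcup_n\big(E+E^{(1)}+\dots+E^{(n)}\big).$$

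The spaces in the last union are Banach spaces under the quotient norm from $E^{n+1}$. So $\mathcal B$ is an (LB)-class, and by (1.2) it is positive-invariant and satisfies (0.2). Applying (i) to $\mathcal B$, and then Theorem 2.2, gives

$$\mathcal D'_{\mathcal B}=\bigcup_n\widetilde{\mathcal M}^n\mathcal B=\mathcal B.$$

Hence $\mathcal D'_{\mathcal A}\subset\mathcal D'_{\mathcal B}=\mathcal B$. Since $E\subset\mathcal A$, this gives "$\subset$" in (0.1) and (3.1). The opposite inclusions follow from Theorem 2.2 and (1.2). ∎

**Examples 3.3.** On $\mathbb R$, case (i) covers $L^p$ for $1\le p<\infty$, the uniformly continuous functions (normed as in [1, Proposition 1.7]), and the continuous functions of polynomial growth. None of these satisfies the assumptions of [1, Corollary 2.15]. Case (ii) covers the Maak ergodic class of Example 5.3, which lacks $(\Delta_1)$.

**Remark 3.4.** Positive invariance cannot be omitted in (i) or in Theorem 3.1. Let $\mathcal A$ consist of the compactly supported continuous scalar functions on $\mathbb R$ which are $C^k$ on $\{|t|\ge k\}$ for every $k\ge1$. This is an (LB)-class, the steps being given by the supports $[-i,i]$. It satisfies (0.2), and $\delta\in\mathcal D'_{\mathcal A}$. But $\delta\notin\mathcal A$, and for $n\ge1$ the function $M_2^n\delta$ is not $C^n$ near $-2n$. So (0.1) fails.

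## §4. Weighted classes

Let $\mathbb J=\mathbb R$, and let $0\le w_1\le w_2\le\cdots$ be continuous functions without a common zero. Assume $w_l(t+s)\le C_lw_{l+1}(t)$ for $|s|\le1$. Put

$$C_w=\{f\in C(\mathbb R,X):p_l(f):=\sup_tw_l(t)\|f(t)\|<\infty\text{ for all }l\}.$$

This is a translation-invariant Fréchet space, continuously embedded in $\mathcal D'$, and it satisfies (0.2).

**Proposition 4.1.** *The class $C_w$ satisfies* (0.1) *if and only if for every sequence $(k_l)$ in $\mathbb N_0$ there is $n$ such that, for each $m$ and suitable $L$ and $C$,*

$$\lambda^{-n}w_m(t)\le C\max_{l\le L}\lambda^{-k_l}w_l(t),\qquad t\in\mathbb R,\ \lambda\ge1. \tag{4.1}$$

*Proof.* Assume (0.1), and apply $(LK)$ to the sequence $(k_{l+1})$. Fix a unit vector $x\in X$ and $\rho\in\mathcal D_{[-1,1]}$ equal to $1$ near $0$. In (1.3) insert

$$f(s)=\rho(s-t)\cos(\lambda(s-t)+b)\,x,$$

with $b$ chosen so that $\|f^{(N-n)}(t)\|=\lambda^{N-n}$. The left side is at least $w_m(t)\lambda^{N-n}$. The right side is at most $C'\max_{l\le L}w_{l+1}(t)\lambda^{N-k_{l+1}}$, with $C'$ independent of $t$ and $\lambda$. This gives (4.1).

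Conversely, let $T\in\mathcal D'_{C_w}$ and $I=[-4,1]$. By Lemma 1.5(a) there is $(k_l)$ with $p_l(T*\varphi)\le C_l'\|\varphi\|_{k_l}$ on $\mathcal D_I$. Choose $\rho\in\mathcal D_I$ equal to $1$ on $K$. For $\lambda\in\mathbb N$ let $\varphi_\lambda(s)$ be $\rho(s)\cos\lambda s$ or $\rho(s)\sin\lambda s$. Then

$$w_l(t)\|(T*\varphi_\lambda)(t)\|\le C_l''\lambda^{k_l}.$$

By (4.1), $p_m(T*\varphi_\lambda)=O(\lambda^n)$ for every $m$, with $n$ independent of $m$.

Expand $u\in C_K^{n+2}$ in a Fourier series on an interval of length $2\pi$ containing $I$, and multiply by $\rho$. The coefficients are $O(\lambda^{-n-2})$, so the resulting series for $T*u$ converges absolutely in $C_w$. Thus Theorem 3.1(b) holds. ∎

**Example 4.2.** For $w_l(t)=\exp((1+|t|)^l)$ the space $C_w$ is not normable, but (0.1) holds.

To see this, put $y=1+|t|$ and $\lambda=e^r$, and take $n=k_1+1$, $L=m+1$. If $r\ge y^m$, then $\lambda^{-n}w_m\le\lambda^{-k_1}\le\lambda^{-k_1}w_1$. If $r<y^m$, then

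$$\lambda^{-k_{m+1}}w_{m+1}\ge\exp\big(y^m(y-k_{m+1})\big)\ge c\,w_m,$$

with $c>0$ independent of $y$ and $r$.

**Example 4.3.** For $w_l(t)=(1+|t|)^l$, and for $w_l(t)=e^{l|t|}$, the identity (0.1) fails.

In both cases $w_l=e^{lv}$, where $v$ takes all values in $[0,\infty)$. Put $k_l=l^2$ and $\lambda=e^r$, and choose $t$ with $v(t)=2mr$. The left side of (4.1) is $e^{(2m^2-n)r}$, and the right side is at most $Ce^{m^2r}$. So (4.1) is false for large $r$ when $m^2>n$.

## §5. Mean classes and derivatives

The formula $\widetilde{\mathcal M}^n\mathcal A=\mathcal A+\mathcal A^{(n)}$ was proved on $\mathbb R$ under $(\Delta')$ in [1, Corollary 5.3]. We now determine the role of that assumption. No topology on $\mathcal A$ is needed.

**Theorem 5.1.** *Let $\mathcal A$ be linear and positive-invariant, with $\mathcal A*u\subset\mathcal A$ for all admissible $u\in L^2$. Then for $n\ge1$*

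$$\mathcal A+\mathcal A^{(n)}\ \subset\ \widetilde{\mathcal M}^n\mathcal A\ \subset\ \mathcal A+\mathcal A^{(n+1)}. \tag{5.1}$$

*For each $n\ge1$, the first inclusion is an equality if and only if $\mathcal A$ satisfies $(\Delta')$.*

*Proof.* The first inclusion follows from the assumptions and (1.1).

For the second, let $T\in\widetilde{\mathcal M}^n\mathcal A$. Then $T\in\mathcal D'_{\mathcal A}$ by Theorem 2.2. Apply (2.2) with $\varepsilon=1/(3n)$ to $u_{n+1}\in H_K^{n+1/3}$. All the $R_{\mathbf h}u_{n+1}$ lie in $H^0_K$, so

$$T*u_{n+1}=\sum_{\mathbf h\in B^n}(M_{\mathbf h}T)*R_{\mathbf h}u_{n+1}\in\mathcal A.$$

Now (1.4) gives $T\in\mathcal A+\mathcal A^{(n+1)}$.

Suppose the first inclusion is an equality for some $n$, and let $\Delta_aS\in\mathcal A$ for all $a>0$. By (1.1), $S'\in\widetilde{\mathcal M}\mathcal A\subset\mathcal D'_{\mathcal A}$ and $S^{(n)}\in\widetilde{\mathcal M}^n\mathcal A$. So $S^{(n)}=F+G^{(n)}$ with $F,G\in\mathcal A$. Applying (1.4) to $S-G$ gives

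$$S=g+S*\zeta_n,\qquad g=G+F*u_n-G*\zeta_n\in\mathcal A.$$

The function $\zeta_n-s_h*\zeta_n$ has integral $0$, so it equals $\eta'$ for some $\eta\in\mathcal D_*$. Hence

$$S-M_hS=(g-M_hg)+S'*\eta\in\mathcal A,$$

which proves $(\Delta')$.

For the converse, note that (1.1) and (1.4) give $M_hG=h^{-1}(\Delta_hG)*u_1+G*(s_h*\zeta_1)$. Therefore, without any difference condition,

$$G\in\mathcal D'_{\mathcal A},\quad\Delta_hG\in\mathcal A\quad\Longrightarrow\quad M_hG\in\mathcal A. \tag{5.2}$$

Under $(\Delta')$, it follows that an element of $\mathcal D'_{\mathcal A}$ with all its differences in $\mathcal A$ belongs to $\mathcal A$.

Let $T\in\widetilde{\mathcal M}^n\mathcal A$ and $G=T*u_n\in\mathcal D'_{\mathcal A}$. Then $G^{(n)}=T-T*\zeta_n\in\widetilde{\mathcal M}^n\mathcal A$, so

$$\Delta_{h_1}\cdots\Delta_{h_n}G\in\mathcal A\qquad(h_1,\dots,h_n>0). \tag{5.3}$$

Removing the differences one at a time gives $G\in\mathcal A$. Thus $T=T*\zeta_n+G^{(n)}\in\mathcal A+\mathcal A^{(n)}$. ∎

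For the classes of Theorem 5.1, (0.1) and (3.1) are therefore equivalent. If such a class is (LF), then $(LK)$ is also necessary and sufficient for Schwartz's representation (3.1).

For closed subspaces of $C_b$ there is an exact formula without any difference condition on $\mathcal A$. We use the fact that $C_b$ itself satisfies $(\Delta')$ [1, Examples 4.15].

**Corollary 5.2.** *Let $\mathcal A$ be a closed positive-invariant subspace of $C_b$ with* (0.2), *and put*

$$\widehat{\mathcal A}=\{f\in C_b:\Delta_hf\in\mathcal A\text{ and }M_hf\in\mathcal A\text{ for all }h>0\}.$$

*Then $\widetilde{\mathcal M}^n\mathcal A=\widehat{\mathcal A}+\widehat{\mathcal A}^{(n)}$ for all $n\ge1$.*

*Proof.* By approximation, $\mathcal A*u\subset\mathcal A$ for admissible $u\in L^1$. So Theorem 5.1 applies, and $\mathcal A\subset\widehat{\mathcal A}$. The inclusion "$\supset$" follows from (1.1).

Let $T\in\widetilde{\mathcal M}^n\mathcal A$ and $G=T*u_n$. The last part of the preceding proof, applied to the class $C_b$, shows that $G\in C_b$. By (5.3), which did not use $(\Delta')$, we have $\Delta_h^nG\in\mathcal A$. Thus the sequence

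$$k\mapsto G_{kh}+\mathcal A\in C_b/\mathcal A,\qquad k\in\mathbb N_0,$$

has vanishing $n$-th differences and is a polynomial in $k$. It is bounded, hence constant. So $\Delta_hG\in\mathcal A$, and (5.2) gives $G\in\widehat{\mathcal A}$. Finally $T*\zeta_n\in\mathcal A$, and (1.4) completes the proof. ∎

**Example 5.3.** Let $\mathcal A$ be the bounded continuous Maak ergodic functions on $\mathbb R$. These are the $f\in C_b$ for which some sequence of averages $\frac1q\sum_{j=1}^qf_{a_j}$ converges uniformly to a constant.

Günzler [5, Example 4.8 and its proof] showed that $\mathcal A$ is a closed invariant subspace of $C_b$. He also found $f\in C_b$ with all $\Delta_af\in\mathcal A$ but $f-M_hf\notin\mathcal A$ for every $h>0$. Since convolution commutes with averaging, $\mathcal A*L^1\subset\mathcal A$.

So (0.1) holds for $\mathcal A$ by Corollary 3.2. By Theorem 5.1, however,

$$\widetilde{\mathcal M}^n\mathcal A\not\subset\mathcal A+\mathcal A^{(n)}\qquad\text{for every }n\ge1.$$

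Thus the index $n+1$ in (5.1) cannot be lowered, even for closed invariant subspaces of $C_b$.

## §6. Open questions

1. Theorem 2.2 settles one inclusion in (0.1) for all classes closed under addition. Our criteria for the other inclusion cover only positive-invariant (LF)-classes and the classes of Corollary 3.2(ii). Is there an intrinsic criterion for arbitrary invariant linear classes?

2. Does (5.1) remain true if $\mathcal A*u\subset\mathcal A$ is assumed only for bounded admissible $u$? Applying the proof to $u_{n+2}$ gives it with $n+2$ in place of $n+1$.
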